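\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\dep{(\mathbf{dep})}
\def\depth{\operatorname{depth}}
\def\ee{(\mathbf{ee})}
\def\Ext{\operatorname{Ext}}
\def\gdim{\operatorname{Gdim}}
\def\ge{\geqslant}
\def\HH{\operatorname{H}}
\def\K{\operatorname{K}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\P{\mathbf{P}}
\def\p{\mathfrak{p}}
\def\Q{\mathbf{Q}}
\def\q{\mathfrak{q}}
\def\syz{\Omega}
\def\Tor{\operatorname{Tor}}
\def\TR{(\mathbf{tr})}
\def\xx{\boldsymbol{x}}
\begin{document}
\title[On the construction of a local UFD with an isolated singularity]{On the construction of a local unique factorization domain with an isolated singularity from Koszul cycles}
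\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper gives a short self-contained proof of the theorem of Kimura, Lyle, Otake and Takahashi which transfers properties from an equicharacteristic complete local ring to a local UFD with an isolated singularity.
Their proof quotes a theorem of Heitmann on completions.
We prove the equicharacteristic case of that theorem by iterating one operation, the adjunction of a generic representative of a Koszul homology class.
The known examples on the vanishing of Ext modules and the depth formula are then recovered directly.
\end{abstract}
\maketitle

\section{Introduction}

In this paper all rings are commutative with identity.
Local rings are noetherian, but other rings need not be.
The maximal ideal and the completion of a local ring $R$ are written $\m_R$ and $\widehat R$.
We say that $R$ has an {\em isolated singularity} if $R_\p$ is regular for every prime ideal $\p\ne\m_R$.

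Fix two properties $\P$ and $\Q$ of local rings, and assume that every local ring $R$ obeys these rules:
\begin{equation}\label{PQ}
\begin{array}{rlrll}
\text{$R[\![X]\!]$ has $\P$}&\Longrightarrow&\text{$R$ has $\P$}&\Longrightarrow&\text{$\widehat R$ has $\P$},\\
\text{$R[\![X]\!]$ has $\Q$}&\Longleftarrow&\text{$R$ has $\Q$}&\Longleftarrow&\text{$\widehat R$ has $\Q$}.
\end{array}
\end{equation}
Our purpose is to give a simple proof of the main result of Kimura, Lyle, Otake and Takahashi.

\begin{thm}[{\cite[Theorem 1.1]{KLOT}}]\label{main}
Let $A$ be an equicharacteristic complete local ring with residue field $k$ which has $\Q$ and fails $\P$.
Put $\alpha=\depth A$.
\begin{enumerate}[\rm(1)]
\item
For each integer $\rho\ge\max\{2,\alpha\}$, some equicharacteristic local unique factorization domain of depth $\rho$, with residue field $k$ and an isolated singularity, has $\Q$ and fails $\P$.
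\item
For each integer $\sigma\ge\max\{1,\alpha\}$, some equicharacteristic local domain of depth $\sigma$, with residue field $k$ and an isolated singularity, has $\Q$ and fails $\P$.
\end{enumerate}
\end{thm}

Lech \cite{L} characterizes the completions of local domains, and Heitmann \cite{H93} those of local UFDs.
In the thirty-page paper \cite{H94}, which also treats rings not containing a field, Heitmann obtains an isolated singularity in addition.
The proof of Theorem \ref{main} in \cite{KLOT} is a reduction of a few lines to \cite[Main Theorem]{H94}, so all of its difficulty lies there.
In fact, Theorem \ref{main} is equivalent to the following equicharacteristic case of Heitmann's theorem; see Remark \ref{equiv}.
This is the statement that we prove anew.

\begin{thm}[Heitmann]\label{comp}
Let $T$ be an equicharacteristic complete local ring of positive depth.
Then $T\cong\widehat R$ for an equicharacteristic local domain $R$ with an isolated singularity, which is a UFD if $\depth T\ge2$.
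\end{thm}

Heitmann's method builds a subring $R$ of $T$ as a transfinite union of small subrings.
To make $R$ noetherian, one arranges $IT\cap R=I$ for every finitely generated ideal $I$, and the other desired properties have to be protected while this is done.
We keep the transfinite union and his way of choosing elements by avoiding cosets of primes, but we solve equations attached to only one ideal.
We fix generators $\xx=x_1,\dots,x_n$ of $\m_T$, and enlarge a subring $D$ until the Koszul complex of $\xx$ on $T/D$ is exact.
Since the Koszul complex splits when any $x_j$ is inverted, each enlargement becomes a polynomial extension after inverting $x_j$.
Thus the punctured spectrum of $R=D_{\xx D}$ is covered by localizations of polynomial rings over a field.
This one fact yields both the isolated singularity and unique factorization.
The same construction serves for both parts of Theorem \ref{main} and for all residue fields, and it uses only textbook facts, for which we refer to \cite{M}.

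The closest precedent we know for our use of flatness is due to Heinzer, Rotthaus and Wiegand \cite{HRW}.
They show that certain nested unions of polynomial rings in an $a$-adic completion are noetherian when the completion becomes flat after inverting the single element $a$.
The generic adjunction of solutions of linear equations is familiar from Hochster's modifications \cite{Ho}.

We also recover the three examples announced in the abstract of \cite{KLOT}.
They concern the following conditions on a local ring $R$, where $M$ and $N$ run through the nonzero finitely generated $R$-modules.
\begin{enumerate}
\item[$\ee$]
If $\Ext_R^{\gg0}(M,N)=0$, then $\Ext_R^{\gg0}(N,M)=0$.
\item[$\dep$]
If $\Tor_{>0}^R(M,N)=0$, then $\depth(M\otimes_RN)=\depth M+\depth N-\depth R$.
\item[$\TR$]
If $\Ext_R^{>0}(M,R)=0$, then $M$ is totally reflexive, that is, its G-dimension $\gdim_RM$ is zero.
\end{enumerate}

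\begin{cor}[{\cite{KLOT}}]\label{ex}
Let $d\ge1$, and assume that the field $k$ is not algebraic over a finite field.
Among the $d$-dimensional equicharacteristic local domains with residue field $k$ and an isolated singularity, there are
\begin{enumerate}[\rm(1)]
\item
a Gorenstein ring which fails both $\ee$ and $\dep$, and
\item
a Cohen--Macaulay ring which fails $\TR$.
\end{enumerate}
If $d\ge2$, then both can be taken to be UFDs.
\end{cor}

Section 2 shows how to substitute elements of $T$ for indeterminates without losing flatness.
Section 3 constructs the subring $D$ and gives a criterion for $T$ to be flat over it.
The three results above are proved in Section 4.

\section{Flatness preserved under specialization}

In this section and the next, $(T,\m,k)$ is an equicharacteristic complete local ring of positive depth.
Let $F$ be its prime field and $\kappa=|T|$ its cardinality, and write $\m=(a_1,\dots,a_n)$.
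By Cohen's structure theorem, we may regard $k$ as a subfield of $T$, and $T$ as a quotient of $k[\![X_1,\dots,X_n]\!]$.
If $\p$ is a prime ideal of $T$ and $a\in\m\setminus\p$, then
\begin{equation}\label{inj}
k[\![X]\!]\to T/\p,\quad f\mapsto f(a)\qquad\text{is injective,}
\end{equation}
because its kernel is a prime ideal not containing $X$.
Such a pair $(\p,a)$ exists as $\dim T>0$.
Hence $\kappa=|k|^{\aleph_0}$; in particular, $\kappa$ is uncountable.

We begin with a variant of the avoidance lemmas in \cite{H93}.

\begin{lem}\label{avoid}
The ideal $\m^2$ is not covered by fewer than $\kappa$ cosets of nonmaximal prime ideals of $T$.
\end{lem}

\begin{proof}
Let $\{t_\lambda+\p_\lambda\}$ be a family of fewer than $\kappa$ such cosets, and let $j(\lambda)$ be the largest $j$ with $a_j\notin\p_\lambda$.
Choose $f_1,\dots,f_n\in X^2k[\![X]\!]$ in this order so that
$$
f_1(a_1)+\cdots+f_j(a_j)\notin t_\lambda+\p_\lambda\quad\text{whenever }j(\lambda)=j.
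$$
This is possible, since by \eqref{inj} each $\lambda$ with $j(\lambda)=j$ excludes at most one of the $\kappa$ candidates for $f_j$.
As $f_i(a_i)\in\p_\lambda$ for $i>j(\lambda)$, the element $f_1(a_1)+\cdots+f_n(a_n)\in\m^2$ lies in none of the cosets.
\end{proof}

\begin{dfn}
Let $Y$ be a finite, possibly empty, set of indeterminates.
We call a ring homomorphism $D\to T[Y]$ {\em flat off $\m$} if $T_a[Y]$ is flat over $D$ for all $a\in\m$.
Since flatness is local on the target, it is enough to check this for $a$ in a generating set of $\m$.
\end{dfn}

The next lemma combines Lemma \ref{avoid} with the standard argument for slicing a flat algebra; cf.\ \cite[\S22]{M}.

\begin{lem}\label{spec}
Let $D$ be a domain with $|D|<\kappa$, and let $\phi:D\to T[Y]$ be flat off $\m$.
Then there is a $T$-algebra homomorphism $\pi:T[Y]\to T$ with $\pi(Y)\subseteq\m^2$ such that $\pi\phi$ is flat off $\m$ and injective.
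\end{lem}

\begin{proof}
We use induction on $|Y|$.
If $Y$ is empty, take a regular element $a\in\m$.
The nonzero ring $T_a$ is flat, hence torsion-free, over $D$, and so $\phi$ is injective.

Let $Y=Y'\sqcup\{y\}$, and put $C_j=T_{a_j}[Y]$.
Consider the associated primes $\q\subseteq C_j$ of the $C_j$-modules $C_j/IC_j$, where $1\le j\le n$ and $I$ is a finitely generated ideal of $D$.
As $C_j$ is noetherian and $\kappa$ is uncountable, there are fewer than $\kappa$ of them.
For each $\q$, the set $\{t\in T\mid y-t\in\q\}$ is either empty or a coset of the contraction of $\q$ to $T$, which is a prime ideal not containing $a_j$.
By Lemma \ref{avoid} there is $u\in\m^2$ such that $y-u$ lies in no $\q$.
Thus $y-u$ acts injectively on every $C_j/IC_j$.
Since $C_j$ is flat over $D$, the exact sequence
$$
0\to C_j\xrightarrow{y-u}C_j\xrightarrow{y\mapsto u}T_{a_j}[Y']\to0
$$
gives $\Tor_1^D(D/I,T_{a_j}[Y'])=0$ for all $I$ and $j$.
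Hence the map $D\to T[Y']$ obtained by substituting $u$ for $y$ is flat off $\m$, and the induction hypothesis applies to it.
\end{proof}

As a first application, we choose suitable generators of $\m$.

\begin{lem}\label{gen}
There are generators $\xx=x_1,\dots,x_n$ of $\m$, algebraically independent over $F$, such that the inclusion $F[\xx]\to T$ is flat off $\m$.
Moreover, $x_1,\dots,x_i$ is a $T$-regular sequence for $i\le\depth T$.
\end{lem}

\begin{proof}
The map $F[X_1,\dots,X_n]\to T[Y_1,\dots,Y_n]$ given by $X_j\mapsto a_j+Y_j$ is flat, since up to a translation of the variables it is a base change of $F\to T$.
Take $\pi$ as in Lemma \ref{spec}, and set $x_j=a_j+\pi(Y_j)$.
These elements generate $\m$ by Nakayama's lemma, and the first assertion follows.

Let $1\le i\le\depth T$ and $T'=T/(x_1,\dots,x_{i-1})$.
By induction on $i$ we have $\depth T'>0$, so $T'$ embeds in $T'_a$ for some $a\in\m$.
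As $T'_a$ is flat over $F[\xx]/(x_1,\dots,x_{i-1})$, the element $x_i$ acts injectively on $T'_a$, and hence on $T'$.
\end{proof}

\section{On Koszul cycles and flatness}

Fix $\xx$ as in Lemma \ref{gen}.
For an $F[\xx]$-module $M$, let $\K(M)$ be the Koszul complex of $\xx$ on $M$.
We write an element of $\K(M)$, not necessarily homogeneous, as a family $w=(w_J)$ of elements of $M$ indexed by the subsets $J$ of $\{1,\dots,n\}$.
The differential has the form
$$
(\partial w)_J=\sum_{l\notin J}\pm x_lw_{J\cup\{l\}}.
$$
We call a domain $D$ with $F[\xx]\subseteq D\subseteq T$ {\em admissible} if the inclusion $D\to T$ is flat off $\m$.
The following lemma is the key step of the construction.

\begin{lem}\label{step}
Let $D$ be admissible with $|D|<\kappa$, and let $w\in\K(T)$ satisfy $\partial w\in\K(D)$.
Then there is an admissible domain $D'\supseteq D$, finitely generated as a $D$-algebra, such that $w\in\K(D')+\partial\K(T)$ and $D'_{x_j}$ is a polynomial ring over $D_{x_j}$ for each $j$.
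\end{lem}

\begin{proof}
Take a family of indeterminates $Y=(Y_J)$, and regard it as an element of $\K(T[Y])$.
Put $v=w+\partial Y$, and let $E\subseteq T[Y]$ be the $D$-subalgebra generated by all the $v_J$.
Fix $j$.
Since $\partial v=\partial w$, for every $J$ not containing $j$ we have
\begin{align}
v_J&=w_J\pm x_jY_{J\cup\{j\}}+\textstyle\sum_{l\notin J\cup\{j\}}\pm x_lY_{J\cup\{l\}},\label{a}\\
D\ni(\partial w)_J&=\pm x_jv_{J\cup\{j\}}+\textstyle\sum_{l\notin J\cup\{j\}}\pm x_lv_{J\cup\{l\}}.\label{b}
\end{align}
By \eqref{a}, replacing each $Y_{J\cup\{j\}}$ with $v_J$ is an invertible change of variables over $T_{x_j}$.
So $T_{x_j}[Y]$ is the polynomial ring over $T_{x_j}$ in the elements $v_J$ and $Y_J$ with $j\notin J$.
By \eqref{b}, we have $E_{x_j}=D_{x_j}[v_J\mid j\notin J]$.
Therefore $E_{x_j}$ is a polynomial ring over $D_{x_j}$, and $T_{x_j}[Y]$ is a polynomial ring over $T_{x_j}\otimes_{D_{x_j}}E_{x_j}$.
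As $T_{x_j}$ is flat over $D_{x_j}$, it follows that $T_{x_j}[Y]$ is flat over $E$.

Thus $E\to T[Y]$ is flat off $\m$.
Since $x_1$ is $T$-regular, $E$ embeds in $E_{x_1}$ and is a domain; also $|E|<\kappa$.
Take $\pi:T[Y]\to T$ as in Lemma \ref{spec}, and put $D'=\pi(E)$.
Then $D'$ is admissible and isomorphic to $E$ as a $D$-algebra, and $w+\partial\pi(Y)=\pi(v)\in\K(D')$.
\end{proof}

Repeating this step kills all the Koszul homology of $T/D$.

\begin{prop}\label{union}
There is an admissible domain $D$ such that $\K(T/D)$ is exact and $D_{x_j}$ is a polynomial ring over $F[\xx]_{x_j}$, possibly in infinitely many variables, for each $j$.
\end{prop}

\begin{proof}
Since $|\K(T)|=\kappa=\kappa\cdot\kappa$, there is a list $(w^\lambda)_{\lambda<\kappa}$ in which every element of $\K(T)$ occurs $\kappa$ times, and hence with arbitrarily large index.
We define an ascending chain $(D^\lambda)_{\lambda\le\kappa}$ of admissible domains, starting with $D^0=F[\xx]$.
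If $\partial w^\lambda\in\K(D^\lambda)$, let $D^{\lambda+1}$ be given by Lemma \ref{step} applied to $D^\lambda$ and $w^\lambda$; otherwise let $D^{\lambda+1}=D^\lambda$.
At a limit ordinal take the union.
It is admissible by the equational criterion for flatness \cite[Theorem 7.6]{M}, since a linear relation has only finitely many coefficients.
Each step adds finitely many generators, so $|D^\lambda|\le\max\{|\lambda|,\aleph_0\}<\kappa$ for $\lambda<\kappa$, as Lemma \ref{step} requires.

Put $D=D^\kappa$.
For each $j$, the variables added at all the steps together exhibit $D_{x_j}$ as a polynomial ring over $F[\xx]_{x_j}$.
Let $w\in\K(T)$ satisfy $\partial w\in\K(D)$.
Then there is $\lambda<\kappa$ with $\partial w\in\K(D^\lambda)$ and $w=w^\lambda$, whence $w\in\K(D)+\partial\K(T)$.
This means that $\K(T/D)$ is exact.
\end{proof}

The last ingredient is a flatness criterion of the kind familiar from formal gluing.
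Its hypothesis on Koszul complexes is studied, for the map from a ring to its completion, by Balmer and Sanders \cite{BS}.
We give a proof, since $D$ is not assumed to be noetherian.

\begin{lem}\label{flat}
If $D$ is admissible and $\K(T/D)$ is exact, then $T$ is flat over $D$.
\end{lem}

\begin{proof}
All tensor products are over $D$.
Let $L$ be a free resolution of a $D$-module $M$.
For $0\le j\le n$, let $L^j$ be the tensor product of $L$ with the Koszul complex of $x_1,\dots,x_j$ on $D$.
Its homology is the Koszul homology of $x_1,\dots,x_j$ on $M$, so $\HH_i(L^j)=0$ for $i>j$.
We prove by descending induction on $j$ that
$$
\HH_i(L^j\otimes T)=0\quad\text{for all }i>j.
$$
The case $j=0$ says that $\Tor_{>0}^D(M,T)=0$, which is what we want.

The complex $L^n\otimes(T/D)\cong L\otimes\K(T/D)$ is exact.
Hence $\HH_i(L^n\otimes T)\cong\HH_i(L^n)$, which settles the case $j=n$.
Let $j<n$ and $i>j$.
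As $L^{j+1}$ is the mapping cone of $x_{j+1}$ on $L^j$, there is an exact sequence
$$
0=\HH_{i+1}(L^{j+1}\otimes T)\to\HH_i(L^j\otimes T)\xrightarrow{x_{j+1}}\HH_i(L^j\otimes T).
$$
So $\HH_i(L^j\otimes T)$ embeds in its localization at $x_{j+1}$.
Since $T_{x_{j+1}}$ is flat over $D$, that localization is $\HH_i(L^j)\otimes T_{x_{j+1}}=0$.
\end{proof}

\section{Proofs of the main results}

It remains to localize the ring $D$ and read off its properties.

\begin{proof}[Proof of Theorem \ref{comp}]
Let $D$ be as in Proposition \ref{union}.
The inclusion $\K(D)\to\K(T)$ is a quasi-isomorphism, so $D/\xx D\cong T/\xx T=k$.
Hence $\xx D=\m\cap D$, and $R=D_{\xx D}$ is a domain with $F\subseteq R\subseteq T$.
By Lemma \ref{flat} the map $R\to T$ is flat, and it is faithfully flat as $\xx T\ne T$.
Thus $IT\cap R=I$ for all ideals $I$ of $R$, which shows that $R$ is noetherian.
We have $\m_RT=\m$ and $R/\m_R=T/\m$, so flatness gives
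$$
\m_R^i/\m_R^{i+1}\cong(\m_R^i/\m_R^{i+1})\otimes_RT\cong\m^i/\m^{i+1}
$$
for all $i$.
Hence the natural maps $R/\m_R^i\to T/\m^i$ are bijective, and $\widehat R\cong T$.
By construction, each $R_{x_j}$ is a localization of a polynomial ring over $F$ whose variables include $x_1,\dots,x_n$.

Let $\p\ne\m_R$ be a prime ideal of $R$.
It misses some $x_j$, so $R_\p=F[Z]_\q$ for a set of variables $Z$ and a prime ideal $\q$.
The maximal ideal of $R_\p$ is finitely generated, and so it is generated by $\q_0=\q\cap F[Z_0]$ for some finite subset $Z_0$ of $Z$.
The flat local map $F[Z_0]_{\q_0}\to R_\p$ then sends a regular system of parameters to a regular sequence generating the maximal ideal.
Therefore $R_\p$ is regular, and $R$ has an isolated singularity.

Assume $\depth T\ge2$.
The sequence $x_1,x_2$ is regular on $T$ by Lemma \ref{gen}, and on $R$ by faithful flatness.
Hence the nonzero ring $R/x_1R$ embeds in $R_{x_2}/x_1R_{x_2}$.
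As $x_1$ is one of the variables, the latter ring is again a localization of a polynomial ring over $F$.
So $x_1$ is a prime element of $R$.
Also $R_{x_1}$ is a UFD, being a localization of a polynomial ring over $F$.
By Nagata's criterion \cite[Theorem 20.2]{M}, a noetherian domain which becomes a UFD on inverting a prime element is a UFD.
Thus $R$ is a UFD.
\end{proof}

The passage to Theorem \ref{main} is the same as in \cite{KLOT}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\rho$ in case (1) and $d=\sigma$ in case (2).
The ring $T=A[\![X_1,\dots,X_{d-\alpha}]\!]$ is an equicharacteristic complete local ring of depth $d$ with residue field $k$.
Let $R$ be given by Theorem \ref{comp}.
It has depth $d$ and residue field $k$, and it is a UFD in case (1).
By \eqref{PQ}, the property $\Q$ passes from $A$ to $T$ and then to $R$.
If $R$ had $\P$, then so would $T$ and $A$, contrary to the assumption.
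\end{proof}

For the corollary we need artinian examples, which are due to Jorgensen and \c{S}ega.
If $k$ is not algebraic over a finite field, then among the artinian equicharacteristic local rings with residue field $k$ there are a Gorenstein ring failing $\ee$ \cite[Corollary 4.2]{JS5} and a ring failing $\TR$ \cite[Theorem 1.7]{JS6}.
We set $e_R(M,N)=\sup\{i\mid\Ext_R^i(M,N)\ne0\}$, and write $\syz^i$ for the $i$th syzygy over $R$.

\begin{proof}[Proof of Corollary \ref{ex}]
Let $A$ be one of these two rings, and apply Theorem \ref{comp} to $T=A[\![X_1,\dots,X_d]\!]$.
The resulting domain $R$ is Cohen--Macaulay of dimension $d$, Gorenstein if $A$ is, and a UFD if $d\ge2$.
Through $R\to T\to A$, finitely generated $A$-modules $M,N$ become $R$-modules of finite length, and $\Ext_R^i(M,N)\cong\Ext_T^i(M,N)$.
Tensoring an $A$-free resolution of $M$ with the Koszul complex of $X_1,\dots,X_d$ on $T$, we get $\Ext_T^i(M,N)\cong\bigoplus_j\Ext_A^{i-j}(M,N)^{\oplus\binom dj}$.
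Hence $e_R(M,N)=e_A(M,N)+d$.

(1) Let $A$ be the Gorenstein ring failing $\ee$.
The last equality shows that $R$ fails $\ee$.
Huneke and Jorgensen \cite[Theorem 4.1]{HJ} prove that a Gorenstein local ring satisfies $\ee$ if the finite values of $e(-,-)$ on finitely generated modules are bounded.
So we can choose $M,N$ with $0<e_A(M,N)<\infty$; then $s=e_R(M,N)$ is finite and exceeds $d$.
Let $V$ be the Matlis dual of $N$, and put $U=\syz^{s-1}M$.
By Matlis duality, $\Tor_{>1}^R(U,V)=0$ and $\Tor_1^R(U,V)$ is nonzero of finite length.
Hence $\Tor_{>0}^R(U,\syz V)=0$, and $U\otimes_R\syz V$ has depth zero because it contains $\Tor_1^R(U,V)$.
But $\depth U=d$ and $\depth\syz V\ge1$, so $R$ fails $\dep$.

(2) Let $A$ be the ring failing $\TR$, and take $M$ with $\Ext_A^{>0}(M,A)=0$ and $\gdim_AM>0$.
For $i>0$ we have $\Ext_R^{i+d}(M,R)\cong\Ext_T^{i+d}(M,T)\cong\Ext_A^i(M,A)=0$ by \cite[\S18, Lemma 2]{M}.
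Thus $\Ext_R^{>0}(\syz^dM,R)=0$.
G-dimension is unchanged by completion, and drops by one when the ring is divided by a regular element annihilating the module; see \cite[(1.5.3) and (2.2.8)]{C} for the latter fact.
Therefore $\gdim_RM=\gdim_AM+d>d$, and $\syz^dM$ is not totally reflexive.
\end{proof}

We close by explaining why any proof of Theorem \ref{main} also proves Theorem \ref{comp}.

\begin{rem}\label{equiv}
Let $T$ be as in Theorem \ref{comp}.
Say that a local ring has $\Q$ if its completion is isomorphic to $T[\![X_1,\dots,X_r]\!]$ for some $r\ge0$, and let $\P$ be the negation of $\Q$.
Then \eqref{PQ} holds.
Apply Theorem \ref{main} to $A=T$, with $\rho=\depth T$ if $\depth T\ge2$ and with $\sigma=1$ otherwise.
Comparing depths forces $r=0$, so the ring obtained has completion $T$.
\end{rem}

\end{document}
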